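\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\Real}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Short proofs of the period bounds and of the boundary behavior
of the frequency map for billiards inside ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casas and Ram\'{\i}rez-Ros bounded from below the period of a billiard
trajectory inside an ellipsoid of $\Rset^{n+1}$ in terms of the type of its
caustics. They assumed that the winding numbers decrease strictly, which
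Dragovi\'c and Radnovi\'c later proved with extremal polynomials, and again
with the Riemann bilinear relations. We prove this ordering in a few lines,
from Cauchy's theorem and a count of the roots of a polynomial. The bounds
follow unconditionally, in every dimension.

We also give a short proof of the other main result of Casas and
Ram\'{\i}rez-Ros: the continuous extension of the frequency map to singular
caustics, with its asymptotic behavior. The maximum principle replaces their
case by case study of degenerating hyperelliptic integrals.
\end{abstract}

\section{Introduction}

The billiard inside an ellipse has been the basic example of an integrable
billiard since Birkhoff~\cite{Birkhoff}. Each trajectory stays tangent to a
confocal conic, its \emph{caustic}, and a rotation number decides whether it
closes. Inside an ellipsoid of $\Rset^{n+1}$ a trajectory has $n$ caustics,
with parameters $\lambda=(\lambda_1,\ldots,\lambda_n)$, and the rotation number
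becomes a \emph{frequency} $\omega(\lambda)\in\Rset^n$. A periodic trajectory
has \emph{winding numbers} $m_0,\ldots,m_n$, where $m_0$ is the period and
$\omega_j=m_j/2m_0$.

Casas and Ram\'{\i}rez-Ros~\cite{CR} obtained two main results on these objects.
The first one is a lower bound on the period for each type of caustics. It is
easiest to state in $\Rset^3$, where a nonsingular caustic is an ellipsoid (E)
or a hyperboloid of one sheet (H1) or two sheets (H2).

\begin{thm}\label{thm:3D}
Inside a triaxial ellipsoid of $\Rset^3$, the period of a nonsingular periodic
trajectory is at least four for caustics of type H1H1, at least five for types
EH1 and EH2, and at least six for type H1H2.
\end{thm}

This theorem and its version in $\Rset^{n+1}$ appear in
\cite[Theorems 1 and 9]{CR} under the conjecture that $m_n<\cdots<m_1<m_0$.
All the difficulty lies in that ordering. We know two proofs of it, both by
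Dragovi\'c and Radnovi\'c. The first one~\cite{DR19} turns periodicity into a
polynomial Pell equation and applies the Krein--Levin--Nudelman theory of
generalized Chebyshev polynomials. The second and shorter
one~\cite[\S3.2]{DR23} takes a normalized differential of the third kind on a
hyperelliptic curve, identifies its periods with the frequencies by the Riemann
bilinear relations, and orders the periods by locating the zeros of the
differential.

Our proof (theorem~\ref{thm:Order}) keeps one standard idea from the second
proof: a polynomial whose weighted integral over an interval vanishes has a
root there. We apply it directly to the linear system that defines $\omega$.
A suitable test polynomial reduces that system to two terms, and exhibits
$\omega_j/\omega_{j-1}$ as $A/(A+C)$ with $A,C>0$. No extremal polynomials,
Riemann surfaces, bilinear relations or potential theory are needed.

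The second main result of~\cite{CR} (Theorems 13 and 19 there) extends $\omega$
continuously to singular caustic parameters and describes how the boundary
values are approached. Its proof computes the asymptotics of hyperelliptic
integrals separately for five kinds of collision of branch points, and leaves
the other multiple collisions to analogy. We reprove it
(theorem~\ref{thm:Extension}) by writing $2\omega_j$ as a harmonic measure. This
makes sense at every collision, the boundary values can be read off, and two
comparison functions give continuity everywhere. Only textbook potential theory
is used.

The link with harmonic measure is not new. After the inversion $s\mapsto1/s$ it
is the description of the frequencies by an equilibrium measure given
in~\cite{DR19,DR23}. The expressions of harmonic measures and Green functions as
Abelian integrals are classical; see~\cite{Widom}. The effect of a shrinking
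interval on harmonic measures was computed by Peherstorfer~\cite{Peherstorfer},
by a different method, and lemma~\ref{lem:Singular} is close to his formula.
We prove what we need of all this.

Section~\ref{sec:Pre} fixes the notation and lists the results that we quote.
Section~\ref{sec:Freq} contains the whole proof of the ordering and of the lower
bounds. The extension theorem is proved in section~\ref{sec:nD} and specialized
to $\Rset^3$ in section~\ref{sec:3D}.

\section{Preliminaries}\label{sec:Pre}

\subsection{Confocal quadrics and winding numbers}

Fix $0=a_0<a_1<\cdots<a_{n+1}$. Let $Q_\mu$ be the quadric
$\sum_{i=1}^{n+1}x_i^2/(a_i-\mu)=1$, where $Q_{a_i}$ means the hyperplane
$x_i=0$ for $i\ge1$. The billiard takes place inside $Q=Q_0$. A trajectory with
caustics $Q_{\lambda_1},\ldots,Q_{\lambda_n}$ is \emph{nonsingular} if $\lambda$
belongs to $\Lambda=\bigcup_{\sigma\in\{0,1\}^n}\Lambda_\sigma$, where
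\[
\Lambda_\sigma=\{\lambda\in\Rset^n:\ \lambda_1<\cdots<\lambda_n,\quad
a_{i+\sigma_i-1}<\lambda_i<a_{i+\sigma_i}\ \text{ for all } i\}.
\]
Given $\lambda\in\bar\Lambda$, let $c=c(\lambda)=(c_1,\ldots,c_{2n+1})$ list
$a_1,\ldots,a_{n+1},\lambda_1,\ldots,\lambda_n$ in nondecreasing order, and let
$c_0=0$. The inequalities above imply
\begin{equation}\label{eq:Pairs}
\{c_{2i-1},c_{2i}\}=\{a_i,\lambda_i\}\quad(1\le i\le n),\qquad c_{2n+1}=a_{n+1}.
\end{equation}

We call a vector $c$ \emph{strict} if $0<c_1<\cdots<c_{2n+1}$, as happens when
$\lambda\in\Lambda$. Then $T(s)=\prod_{i=1}^{2n+1}(c_i-s)$ is positive on the
intervals $I_{-1}=(-\infty,0)$ and $I_j=(c_{2j},c_{2j+1})$, $0\le j\le n$. On the
$n$-dimensional space $\mathcal{P}$ of real polynomials of degree less than $n$
we define the functionals
\[
\K_j[P]=\int_{I_j}\frac{P(s)\rmd s}{\sqrt{T(s)}},\qquad -1\le j\le n.
\]
The following is the only dynamical fact that we use. It is also the starting
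point of~\cite{CR}.

\begin{thm}[\cite{DR06}; see {\cite[\S2]{RR}}]\label{thm:Winding}
In one period, a nonsingular periodic trajectory meets $Q_{c_{2j}}$ and
$Q_{c_{2j+1}}$ the same number $m_j$ of times, for $0\le j\le n$. These winding
numbers satisfy $\sum_{j=0}^n(-1)^jm_j\K_j=0$, and $m_0$ is the period. If an
endpoint of $I_j$ is one of $a_1,\ldots,a_{n+1}$, then $m_j$ counts the crossings
of a hyperplane, so it is even.
\end{thm}

\subsection{Harmonic functions on slit domains}\label{ssec:Harmonic}

The next facts are used only in section~\ref{sec:nD}; see
\cite[\S\S3.6, 4.1, 4.2 and 4.4]{Ransford}. Let $F\subset[0,\infty)$ be a finite
union of nondegenerate closed intervals, one of them unbounded, and let
$D=\Cset\setminus F$.
\begin{itemize}
\item \emph{Maximum principle.} Let $u$ be harmonic and bounded above on $D$
minus a finite set. If $\limsup u\le0$ at all but finitely many points of $F$,
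then $u\le0$.
\item \emph{Dirichlet problem.} For any step function on $F$ there is a unique
bounded harmonic function on $D$ that tends to it at its points of continuity.
\item \emph{Green function.} For $t\in D$ there is a unique harmonic function
$g(\cdot,t)$ on $D\setminus\{t\}$ that tends to zero on $F$, is bounded outside
each neighborhood of $t$, and equals $-\log|z-t|+O(1)$ near $t$. It is positive,
symmetric in its two arguments, and increases with $D$.
\end{itemize}

\section{The frequency map}\label{sec:Freq}

\subsection{Definition}

If $\K_j[P]=0$, then $P$ has a root in $I_j$. A nonzero $P\in\mathcal{P}$ has
fewer than $n$ roots, so $\K_1,\ldots,\K_n$ form a basis of the dual of
$\mathcal{P}$.

\begin{defi}[\cite{CR}]
Set $\omega_0=1/2$. The \emph{frequency} of a strict vector $c$ is the unique
$\omega=(\omega_1,\ldots,\omega_n)$ such that
\begin{equation}\label{eq:Frequency}
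\sum_{j=0}^n(-1)^j\omega_j\K_j[P]=0\qquad\text{for all }P\in\mathcal{P}.
\end{equation}
Taking $c=c(\lambda)$ gives the \emph{frequency map} $\omega:\Lambda\to\Rset^n$.
\end{defi}

By theorem~\ref{thm:Winding}, $\omega_j=m_j/2m_0$ for a periodic trajectory.

\subsection{Ordering of the frequencies}

\begin{thm}\label{thm:Order}
The frequency of any strict vector satisfies
$0<\omega_n<\cdots<\omega_1<1/2$. Hence $0<m_n<\cdots<m_1<m_0$ for every
nonsingular periodic trajectory.
\end{thm}

\begin{proof}
In the upper half-plane let $y(z)=\prod_{i=1}^{2n+1}\sqrt{c_i-z}$, with principal
roots. Its boundary values are $\sqrt T$ on $I_{-1}$, $(-1)^j\sqrt T$ on $I_j$ for
$j\ge0$, and purely imaginary where $T<0$. For $P\in\mathcal{P}$ the function
$P/y$ is $O(|z|^{-3/2})$ at infinity and $O(|z-c_i|^{-1/2})$ at $c_i$. So its
integral over $\Rset$ vanishes by Cauchy's theorem. The real part of this
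identity is
\begin{equation}\label{eq:Cauchy}
\K_{-1}[P]+\sum_{i=0}^n(-1)^i\K_i[P]=0.
\end{equation}

Fix $1\le j\le n$. Choose a nonzero $P\in\mathcal{P}$ with $\K_i[P]=0$ for the
$n-1$ indices $i\in\{0,\ldots,n\}\setminus\{j-1,j\}$. It has a root in each of
these $n-1$ intervals, so these roots are simple and there are no others.
Changing its sign if necessary, $P$ is positive on $I_{j-1}\cup I_j$ and has sign
$(-1)^{j-1}$ on $I_{-1}$. Thus
\[
A=\K_{j-1}[P],\qquad B=\K_j[P],\qquad C=(-1)^{j-1}\K_{-1}[P]
\]
are positive. Equation~\eqref{eq:Frequency} reads $\omega_jB=\omega_{j-1}A$, and
equation~\eqref{eq:Cauchy} reads $B=A+C$. Therefore
\[
\omega_j=\frac{A}{A+C}\,\omega_{j-1}.
\]
Since $\omega_0=1/2$, induction on $j$ gives $0<\omega_j<\omega_{j-1}$.
\end{proof}

\subsection{Lower bounds on the periods}

What remains is the parity count of~\cite{CR}, which we carry out in closed form.
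Given $\sigma\in\{0,1\}^n$, set $\sigma_0=1$ and
\[
E_\sigma=\{n\}\cup\{0\le j<n:(\sigma_j,\sigma_{j+1})\ne(1,0)\}.
\]
Let $\varkappa(\sigma)$ be the least value of $m_0$ among the integer sequences
$2\le m_n<\cdots<m_0$ in which $m_j$ is even for all $j\in E_\sigma$.

\begin{thm}\label{thm:Bounds}
Consider a periodic trajectory with caustic parameter in $\Lambda_\sigma$.
\begin{enumerate}
\item Its winding number $m_j$ is even for every $j\in E_\sigma$.
\item Its period is at least $\varkappa(\sigma)$.
\end{enumerate}
Moreover, $\varkappa(\sigma)=2n+2-2p-e$, where $p$ is the number of blocks
$(1,0)$ in $(\sigma_1,\ldots,\sigma_n)$ and $e=1-\sigma_1$. In particular, if
$\varsigma=(\ldots,1,0,1,0)$ and $\mathbf{1}=(1,\ldots,1)$, then
\[
n+2=\varkappa(\varsigma)<\varkappa(\sigma)<\varkappa(\mathbf{1})=2n+2
\qquad\text{for all }\sigma\ne\varsigma,\mathbf{1}.
\]
\end{thm}

\begin{proof}
If $m_j$ is odd, no endpoint of $I_j$ is among $a_1,\ldots,a_{n+1}$.
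By~\eqref{eq:Pairs}, this forces $j<n$, $\lambda_{j+1}<a_{j+1}$, and either $j=0$
or $\lambda_j>a_j$. That is, $j\notin E_\sigma$. This proves (i), and (ii) follows
from (i) and theorem~\ref{thm:Order}.

The least admissible sequence starts from $m_n=2$ and takes the smallest allowed
value at each step. No two consecutive indices lie outside $E_\sigma$. So the step
$m_j-m_{j+1}$ is one if $j$ or $j+1$ lies outside $E_\sigma$, and two otherwise.
Each positive index outside $E_\sigma$ shortens two steps, and the index zero
shortens one. This gives the formula. Finally, $2p+e$ counts the entries of
$\sigma$ that belong to a block $(1,0)$ or are an initial zero. It equals $0$ only
for $\sigma=\mathbf{1}$, and $n$ only for $\sigma=\varsigma$.
\end{proof}

For $n=2$ the types H1H1, EH1, EH2 and H1H2 are $\sigma=(1,0)$, $(0,0)$, $(0,1)$
and $(1,1)$. They give $\varkappa=4$, $5$, $5$ and $6$, which proves
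theorem~\ref{thm:3D}.

\section{Billiard inside a nondegenerate ellipsoid of $\Rset^{n+1}$}
\label{sec:nD}

\subsection{The extension of the frequency map}

The border $\partial\Lambda$ is the union of the relatively open proper faces of
the polytopes $\bar\Lambda_\sigma$. On a face of dimension $n-1$ exactly one of the
inequalities $c_0\le c_1\le\cdots\le c_{2n+1}$ is an equality. Following~\cite{CR},
we group these faces into the sets
\[
G:\ c_1=0,\qquad R_l:\ c_{2l}=c_{2l+1},\qquad S_l:\ c_{2l-1}=c_{2l}
\qquad(1\le l\le n).
\]
They are the \emph{geodesic flow limit}, the \emph{regular collapses} and the
\emph{singular collapses}. Note that $\lambda_l=a_l$ on $S_l$.

\begin{thm}\label{thm:Extension}
The frequency map has a continuous extension to $\bar\Lambda$, with the following
properties.
\begin{enumerate}
\item It is analytic on $\Lambda$ and on every face of $\partial\Lambda$.
\item It vanishes on $\bar G$. On $\bar R_l\cup\bar S_l$ the components other than
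$\omega_l$ form an (extended) frequency of the billiard inside the section of $Q$
by a coordinate hyperplane. On $\bar S_l$ we have $\omega_l=\omega_{l-1}$, which is
$1/2$ if $l=1$. On $R_l$, with $t=c_{2l}$ and $T^R(s)=T(s)/(t-s)^2$,
\begin{equation}\label{eq:R}
\omega_l=\frac{\sqrt{|T^R(t)|}}{\pi}\sum_{0\le j\le n,\ j\ne l}(-1)^{j+l+1}\omega_j
\int_{I_j}\frac{\rmd s}{|t-s|\sqrt{T^R(s)}},
\end{equation}
and this determines $\omega_l$ on $\bar R_l$ by continuity.
\item There are analytic maps $\kappa^G:G\to\Rset^n$, with positive components,
and $\kappa^S:S_l\to\Rset^n$, with nonzero components, such that as
$\lambda\to\lambda^*$:
\begin{enumerate}
\item $\omega(\lambda)=\kappa^G(\lambda^*)\lambda_1^{1/2}+O(\lambda_1^{3/2})$, if
$\lambda^*\in G$ and $\lambda_i=\lambda_i^*$ for $i\ne1$;
\item $\omega(\lambda)=\omega(\lambda^*)+\kappa^S(\lambda^*)/\log\epsilon
+O(1/\log^2\epsilon)$, where $\epsilon=|\lambda_l-a_l|$, if $\lambda^*\in S_l$ and
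$\lambda_i=\lambda_i^*$ for $i\ne l$;
\item $\omega(\lambda)=\omega(\lambda^*)+O(|\lambda-\lambda^*|)$, if
$\lambda^*\in R_l$.
\end{enumerate}
These estimates are locally uniform in $\lambda^*$.
\item We have $\omega(\lambda)=O(\lambda_1^{1/2})$ uniformly on $\bar\Lambda$. If
$\lambda^*\in\bar\Lambda$, $\lambda_1^*>0$ and $Z=\{i:\lambda_i^*=a_i\}$, then
\[
\omega(\lambda)-\omega(\lambda^*)=O\Bigg(\sum_{i\in Z}
\frac1{\big|\log|\lambda_i-a_i|\big|}+\sum_{i\notin Z}|\lambda_i-\lambda_i^*|\Bigg),
\qquad\lambda\to\lambda^*.
\]
\end{enumerate}
\end{thm}

Items (i)--(iii) are \cite[Theorem 19]{CR}, with an error term added in (iii.b).
Item (iv) is stated in~\cite{CR} for $n=2$, and at two vertexes for general $n$.

\subsection{The frequency as a harmonic measure}

Let $\mathcal{C}$ be the set of vectors with $0\le c_1\le\cdots\le c_{2n+1}$ and
$c_2>0$. It contains $c(\lambda)$ for all $\lambda\in\bar\Lambda$, because
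$c_2\ge a_1$. The \emph{slits} of $c\in\mathcal{C}$ are
\[
J_i=[c_{2i-1},c_{2i}]\quad(1\le i\le n),\qquad J_{n+1}=[c_{2n+1},\infty).
\]
Let $D$ be the complement in $\Cset$ of those slits that are not single points.

\begin{defi}
For $0\le j\le n$, let $u_j$ be the bounded harmonic function on $D$ with boundary
values $0$ on $J_1,\ldots,J_j$ and $1$ on $J_{j+1},\ldots,J_{n+1}$. One-point slits
and points shared by two slits are ignored. We set $\varpi_j(c)=u_j(0)/2$, using
the boundary value if $c_1=0$, and $\varpi=(\varpi_1,\ldots,\varpi_n)$.
\end{defi}

Clearly $u_0=1$ and $0\le u_j\le1$. If $c_{2l-1}=c_{2l}$, the slit $J_l$
disappears. If $c_{2l}=c_{2l+1}$, the slits $J_l$ and $J_{l+1}$ merge, and every
$u_j$ with $j\ne l$ takes the same value on both. So the definition contains the
following rule.

\medskip\noindent\textbf{Erasing rule.}
\emph{If $c_{2l-1}=c_{2l}$ or $c_{2l}=c_{2l+1}$, and $c'$ is obtained by erasing
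these two entries, then $(\varpi_j(c))_{j\ne l}=\varpi(c')$. In the first case,
moreover, $\varpi_l(c)=\varpi_{l-1}(c)$.}
\medskip

For $n=1$ the vector $\varpi(c')$ is empty.

\begin{lem}\label{lem:Continuous}
The map $\varpi$ is continuous on $\mathcal{C}$, and equals the frequency at strict
vectors. For $1\le j\le n$,
\begin{equation}\label{eq:Sqrt}
0\le\pi\varpi_j(c)\le\arcsin\sqrt{c_1/c_2}.
\end{equation}
If $c,c'\in\mathcal{C}$, $c_1,c_1'>0$, $\epsilon=\max_i|c_i-c_i'|\in(0,1)$ and
$M=c_{2n+1}+1$, then
\begin{equation}\label{eq:Log}
|\varpi_j(c)-\varpi_j(c')|\le\frac{(2n+1)\log(4M/c_1)}{2|\log\epsilon|}.
\end{equation}
\end{lem}

\begin{proof}
Let $c$ be strict. Define $P_j\in\mathcal{P}$ by $(-1)^i\K_i[P_j]=\delta_{ij}$ for
$1\le i\le n$, and let $y$ be as in the proof of theorem~\ref{thm:Order}. Then
\begin{equation}\label{eq:Abel}
u_j(z)=\Real\int_{c_1}^z\frac{P_j(s)\rmd s}{y(s)},\qquad\operatorname{Im}z\ge0.
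\end{equation}
Indeed, the right side is bounded and continuous, is constant on each slit, and
increases by $\delta_{ij}$ across $I_i$ for $i\ge1$. The integrand is real on
$D\cap\Rset$, so even reflection extends it harmonically to $D$. Hence
$u_j(0)=-\K_0[P_j]$, which is $2\omega_j$ by~\eqref{eq:Frequency}.

Next, let $v$ be the bounded harmonic function on $\Cset\setminus[c_1,\infty)$ with
boundary values $0$ on $[c_1,c_2)$ and $1$ on $(c_2,\infty)$. The maximum principle
gives $u_j\le v$. The map $z\mapsto\sqrt{c_1-z}$ sends this domain onto the right
half-plane. So $\pi v(0)$ is the total angle under which the set
$\{\mathrm{i}x:|x|\ge\sqrt{c_2-c_1}\}$ is seen from $\sqrt{c_1}$, namely
$2\arcsin\sqrt{c_1/c_2}$. This proves~\eqref{eq:Sqrt}.

Finally, the Green function of $\Cset\setminus[M,\infty)$ with pole $t\in(0,M-1]$ is
\[
g_M(z,t)=\log\frac{|\sqrt{M-z}+\sqrt{M-t}|^2}{|z-t|}.
\]
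It satisfies $g_M(z,t)\ge\max(0,-\log|z-t|)$ and $g_M(0,t)\le\log(4M/t)$. Let $D'$
and $u_j'$ correspond to $c'$. We claim that
\[
|u_j(z)-u_j'(z)|\le\frac1{|\log\epsilon|}\sum_{i=1}^{2n+1}g_M(z,c_i),
\qquad z\in D\cap D'.
\]
At a boundary point within $\epsilon$ of some $c_i$, the right side is at least one.
Any other boundary point lies inside slits of $c$ and $c'$ with the same index, so
the left side tends to zero there. The claim follows from the maximum principle,
and $z=0$ gives~\eqref{eq:Log}. Continuity follows from~\eqref{eq:Log} where
$c_1>0$, and from~\eqref{eq:Sqrt} where $c_1=0$.
\end{proof}

\subsection{Regular collapses and the geodesic flow limit}

Let $\mathcal{W}\subset\mathcal{C}$ be the set of vectors without one-point slits.

\begin{lem}\label{lem:Regular}
On $\mathcal{W}$ we have $\varpi(c)=\sqrt{c_1}\,\Phi(c)$, where $\Phi$ is analytic
in a neighborhood of $\mathcal{W}$ in $\Rset^{2n+1}$ and has positive components on
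$\mathcal{W}$.
\end{lem}

\begin{proof}
For strict $c$, the substitution $s=c_{2j}+x(c_{2j+1}-c_{2j})$ in $\K_j$ gives
$\K_0=\sqrt{c_1}\,\widetilde\K_0$ and, for $j\ge1$,
\[
\widetilde\K_0[P]=\int_0^1\frac{P(s)\rmd x}{\sqrt{(1-x)\prod_{i\ge2}|c_i-s|}},
\qquad
\K_j[P]=\int_0^1\frac{P(s)\rmd x}{\sqrt{x(1-x)\prod_{i\ne0,2j,2j+1}|c_i-s|}}.
\]
For $c\in\mathcal{W}$ the closed intervals $[c_{2j},c_{2j+1}]$ are pairwise
disjoint. So the products do not vanish, and these formulae define functionals that
are analytic in $c$ near $\mathcal{W}$. A polynomial annihilated by one of them has
a root in the corresponding closed interval. Hence any $n$ of these $n+1$
functionals are independent. It follows that
\begin{equation}\label{eq:Phi}
\tfrac12\widetilde\K_0+\sum_{j=1}^n(-1)^j\Phi_j\K_j=0
\end{equation}
has a unique solution $\Phi$, which is analytic and has no zero component. At strict
vectors $\sqrt{c_1}\,\Phi_j=\varpi_j\ge0$. They are dense in $\mathcal{W}$, so the
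lemma follows by continuity.
\end{proof}

\subsection{Singular collapses}

Fix $\lambda^*\in S_l$. Let $D^*$ and $u_j^*$ correspond to $c(\lambda^*)$, and let
$g$ be the Green function of $D^*$. Note that $a_l\in D^*$. Set $\chi_j=1$ for $j<l$
and $\chi_j=0$ for $j\ge l$.

\begin{lem}\label{lem:Singular}
Item (iii.b) of theorem~\ref{thm:Extension} holds for $\omega=\varpi\circ c$, with
\begin{equation}\label{eq:Kappa}
\kappa_j^S(\lambda^*)=\tfrac12\,g(0,a_l)\big(u_j^*(a_l)-\chi_j\big),
\qquad1\le j\le n.
\end{equation}
These numbers are nonzero and analytic in $\lambda^*$.
\end{lem}

\begin{proof}
Passing from $\lambda^*$ to $\lambda$ adds the slit $J_l$, of length $\epsilon$, and
does not move the other slits. Put $L=|\log\epsilon|$ and
\[
V(z)=\frac1\epsilon\int_{J_l}g(z,t)\rmd t.
\]
This function is bounded and continuous on $D^*$, harmonic off $J_l$, and tends to
zero on the other slits. On $J_l$ it equals $L+O(1)$, because
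$g(z,t)=-\log|z-t|+O(1)$ there. The difference $u_j-u_j^*$ also vanishes on the
other slits, and on $J_l$ it equals $\beta_j+O(\epsilon)$, where
$\beta_j=\chi_j-u_j^*(a_l)$. So, for some constant $C$ and all small $\epsilon$,
\[
|u_j-u_j^*-\beta_jV/L|\le CV/L^2
\]
on all the slits. By the maximum principle this holds at $z=0$ too. Since
$V(0)=g(0,a_l)+O(\epsilon)$, we get (iii.b). The constants are locally uniform in
$\lambda^*$, because $0\le u_j^*\le1$ and $g$ lies between the Green function of a
fixed disc around $a_l$ and $g_M$. No $u_j^*$ vanishes identically, and
$u_j^*\not\equiv1$ for $1\le j<l$. Hence $\beta_j\ne0$, by the strong maximum
principle.

To check analyticity, erase the two entries $a_l$ from $c(\lambda^*)$. For the rest
of the proof, $c$, $y$ and $u_i$ refer to the resulting strict vector. Each $u_j^*$
is $1$ or one of the functions~\eqref{eq:Abel}. By the argument used
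for~\eqref{eq:Abel}, the function
\[
f(z)=-y(0)\Real\int_{c_1}^z\frac{\rmd s}{s\,y(s)}
\]
is constant on each slit and extends harmonically to $D^*\setminus\{0\}$. It is
bounded except near $0$, where it equals $-\log|z|+O(1)$. Therefore
\[
g(z,0)=f(z)-\sum_{i=1}^{n-1}\big(f(c_{2i+1})-f(c_{2i})\big)u_i(z).
\]
Thus~\eqref{eq:Kappa} involves only integrals over the intervals $I_i$, and from an
adjacent $c_i$ to $a_l$. All of them are analytic in $c$, as the affine substitution
of lemma~\ref{lem:Regular} shows.
\end{proof}

\subsection{Proof of theorem~\ref{thm:Extension}}

By lemma~\ref{lem:Continuous}, $\omega=\varpi\circ c$ is a continuous extension of
the frequency map to $\bar\Lambda$.

(i) On a face, or on $\Lambda_\sigma$, the set $Z=\{i:\lambda_i=a_i\}$ is constant.
Erasing the pairs $a_i,\lambda_i$ with $i\in Z$ leaves a vector $c^Z$ without
one-point slits, which is affine in $\lambda$. By the erasing rule, each $\omega_j$
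is $1/2$ or a fixed component of $\varpi(c^Z)$. If $\lambda_1>0$ on the face, this
is analytic by lemma~\ref{lem:Regular}. Otherwise $\lambda_1\equiv0$ and
$\omega\equiv0$.

(ii) The vanishing on $\bar G$ follows from~\eqref{eq:Sqrt}. The erasing rule gives
$\omega_l=\omega_{l-1}$ on $\bar S_l$, and $(\omega_j)_{j\ne l}=\varpi(c')$ on
$\bar R_l\cup\bar S_l$. By~\eqref{eq:Pairs}, $\varpi(c')$ is a frequency of the
section $x_k=0$ as soon as the numbers $a_i$ with $i\ne0,k$ are, in order, endpoints
of the successive slits of $c'$. On $\bar S_l$ this holds with $k=l$. On $\bar R_l$
one of $a_l,a_{l+1}$ differs from the erased value, so it is an endpoint of the
merged slit, and we let $a_k$ be the other one. Formula~\eqref{eq:R}
is~\eqref{eq:Phi} evaluated at $P=1$ and multiplied by $\sqrt{c_1}$, since
$\K_l[1]=\pi/\sqrt{|T^R(t)|}$ on $R_l$.

(iii) If $\lambda^*\in G\cup R_l$, then $c(\lambda^*)\in\mathcal{W}$ and
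$c(\lambda)$ is affine near $\lambda^*$. So (a) and (c) follow from
lemma~\ref{lem:Regular}, with $\kappa^G=\Phi\circ c$. Item (b) is
lemma~\ref{lem:Singular}.

(iv) The first claim follows from~\eqref{eq:Sqrt}, because $c_1\le\lambda_1$ and
$c_2\ge a_1$. For the second one, let $\lambda'\in\bar\Lambda$ be obtained from
$\lambda$ by replacing $\lambda_i$ with $a_i$ for all $i\in Z$. By~\eqref{eq:Log},
the first sum controls $\omega(\lambda)-\omega(\lambda')$. By
lemma~\ref{lem:Regular}, applied to $c^Z$ as in (i), the second sum controls
$\omega(\lambda')-\omega(\lambda^*)$. \qed

\begin{remark}
The two total collapses computed in~\cite{CR} can now be read off. At
$\lambda=(a_1,\ldots,a_n)$ only $J_{n+1}$ survives, so $\omega_j=1/2$ for all $j$. At
$\lambda=(a_2,\ldots,a_{n+1})$ the slits fill $[a_1,\infty)$ and $u_j$ has the form
of the function $v$ above, so $\sin^2\pi\omega_j=a_1/a_{j+1}$. Likewise, for $n=1$
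formula~\eqref{eq:Kappa} gives
$\kappa^S=\log\big((\sqrt{a_2}+\sqrt{a_2-a_1})/\sqrt{a_1}\big)$, that is,
$\cosh^2\kappa^S=a_2/a_1$, as in~\cite{CR}.
\end{remark}

\section{Billiard inside a triaxial ellipsoid of $\Rset^3$}\label{sec:3D}

Let $n=2$, and let $\rho_k$ be the extended rotation number of the ellipse
$Q\cap\{x_k=0\}$. The frequency vanishes for $\lambda_1=0$. On the other edges and
vertexes the erasing rule gives the values below, where $\nu$ stands for the right
side of~\eqref{eq:R}.
\[
\begin{array}{c|c}
\text{edge}&\omega\\ \hline
\lambda_1=a_1&(1/2,\rho_1(\lambda_2))\\
\lambda_2=a_2&(\rho_2(\lambda_1),\rho_2(\lambda_1))\\
\lambda_2=a_3&(\rho_3(\lambda_1),\nu)\\
\lambda_1=a_2&(\nu,\rho_2(\lambda_2))\\
\lambda_2=a_1&(\nu,\rho_1(\lambda_1))\\
\lambda_1=\lambda_2&(\nu,\rho_1(a_1))
\end{array}
\qquad\quad
\begin{array}{c|c|c}
\text{vertex}&\omega&Z\\ \hline
(a_1,a_1)&(1/2,\rho_1(a_1))&\{1\}\\
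(a_1,a_2)&(1/2,1/2)&\{1,2\}\\
(a_1,a_3)&(1/2,\rho_1(a_3))&\{1\}\\
(a_2,a_2)&(\rho_2(a_2),\rho_2(a_2))&\{2\}\\
(a_2,a_3)&(\rho_3(a_2),\rho_2(a_3))&\emptyset
\end{array}
\]
Item (iii) of theorem~\ref{thm:Extension} gives the behavior at the eleven edges.
Item (iv) gives it at these five vertexes and at the three with $\lambda_1=0$.
Together with the tables, this is \cite[Theorem 13]{CR}, where $\rho_1,\rho_2,\rho_3$
are called $\rho_{\rm z},\rho_{\rm y},\rho_{\rm x}$. There is no need to check that
the edge values match at the vertexes, since all of them are restrictions of one
continuous map.

\section{Conclusion and further questions}

We deduced the ordering of the winding numbers, and with it the lower bounds on the
periods, by testing the two linear relations~\eqref{eq:Frequency}
and~\eqref{eq:Cauchy} on the same polynomial. We obtained the boundary behavior of
the frequency map from a Dirichlet problem that remains meaningful when caustics
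degenerate.

We have not discussed the nondegeneracy of the frequency map, also conjectured
in~\cite{CR}, and nothing above depends on it. Its injectivity on each
$\Lambda_\sigma$ is proved in~\cite{DR19} with extremal polynomials and potential
theory. It would be interesting to obtain both properties from an argument as short
as the proof of theorem~\ref{thm:Order}.

\begin{thebibliography}{9}

\bibitem{Birkhoff}
G.~D. Birkhoff, \emph{Dynamical Systems}, Amer. Math. Soc. Colloq. Publ. 9, 1927.

\bibitem{CR}
P.~S. Casas and R. Ram\'{\i}rez-Ros, The frequency map for billiards inside
ellipsoids, arXiv:1004.5499 (2010). Theorem numbers refer to the preprint version
that states two conjectures.

\bibitem{DR06}
V. Dragovi\'c and M. Radnovi\'c, Geometry of integrable billiards and pencils of
quadrics, \emph{J. Math. Pures Appl.} 85 (2006); arXiv:math-ph/0512049.

\bibitem{DR19}
V. Dragovi\'c and M. Radnovi\'c, Periodic ellipsoidal billiard trajectories and
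extremal polynomials, \emph{Comm. Math. Phys.} 372 (2019); arXiv:1804.02515.

\bibitem{DR23}
V. Dragovi\'c and M. Radnovi\'c, Resonance of ellipsoidal billiard trajectories and
extremal rational functions, arXiv:2111.10000 (2021).

\bibitem{Peherstorfer}
F. Peherstorfer, Degenerating behavior of Green's function, arXiv:1001.0485 (2010).

\bibitem{RR}
R. Ram\'{\i}rez-Ros, On Cayley conditions for billiards inside ellipsoids,
\emph{Nonlinearity} 27 (2014); arXiv:1211.6557.

\bibitem{Ransford}
T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University
Press, 1995.

\bibitem{Widom}
H. Widom, Extremal polynomials associated with a system of curves in the complex
plane, \emph{Adv. Math.} 3 (1969), 127--232.

\end{thebibliography}

\end{document}
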